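# A short proof of the structure theorem for $\mathcal D(W)$ and the Darboux classification of classical weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bono Parisi and Pacharoni determined all differential operators that carry one classical family of orthogonal polynomials to another, degree by degree. They also described the algebra $\mathcal D(W)$ of a direct sum of classical weights and classified such sums up to Darboux transformation. We give a short proof of these results that uses only the classical second-order differential equation. Evaluation at an endpoint shows that every such operator intertwines the two second-order operators. A single coefficient of the intertwining relation then gives the classification.

## 1. The theorem

Write $\partial=d/dx$. An *operator* is a finite sum $\sum_j f_j\partial^j$ with $f_j\in\mathbb C[x]$. It is determined by its action on $\mathbb C[x]$. Scalar operators are composed in the usual way, so $ST$ means "first $T$, then $S$".

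The *classical weights* are listed below, with $b\in\mathbb R$ and $\alpha,\beta>-1$.

| type | weight | $\sigma$ | $\tau$ | $\lambda(n)$ |
|---|---|---|---|---|
| Hermite | $e^{-x^2+2bx}$ on $\mathbb R$ | $1/2$ | $b-x$ | $-n$ |
| Laguerre | $w_\alpha=x^\alpha e^{-x}$ on $(0,\infty)$ | $x$ | $\alpha+1-x$ | $-n$ |
| Jacobi | $w_{\alpha,\beta}=(1-x)^\alpha(1+x)^\beta$ on $(-1,1)$ | $1-x^2$ | $\beta-\alpha-(\alpha+\beta+2)x$ | $-n(n+\alpha+\beta+1)$ |

Let $p_n$ be the monic orthogonal polynomials of a classical weight $w$, and put $\delta=\delta_w=\sigma\partial^2+\tau\partial$. The only facts we quote are the textbook equations [Sz, Chapters IV and V]
$$
(\sigma w)'=\tau w,\qquad \delta p_n=\lambda(n)\,p_n. \tag{1}
$$
The numbers $\lambda(0),\lambda(1),\dots$ are distinct.

Objects attached to a second classical weight $\tilde w$ carry a tilde. Following [TZ], define
$$
\mathcal D(w,\tilde w)=\{T:\ Tp_n\in\mathbb C\,\tilde p_n\ \text{ for all } n\ge0\}.
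$$

### The generators

For $\alpha,\beta>-1$, consider the following pairs of weights $u,v$ and operators $A,B$.

| $u$ | $v$ | $A$ | $B$ |
|---|---|---|---|
| $w_\alpha$ | $w_{\alpha+1}$ | $\partial-1$ | $x\partial+\alpha+1$ |
| $w_{\alpha,\beta+1}$ | $w_{\alpha+1,\beta}$ | $(x+1)\partial+\beta+1$ | $(x-1)\partial+\alpha+1$ |

We call $A$ the *step* from $u$ to $v$, and $B$ the step from $v$ to $u$.

Say that $w$ and $\tilde w$ are *linked*, with shift $k\in\mathbb Z$, in the following cases:

* both are Hermite, $w=\tilde w$, and $k=0$;
* $w=w_\alpha$ and $\tilde w=w_{\alpha+k}$;
* $w=w_{\alpha,\beta}$ and $\tilde w=w_{\alpha+k,\beta-k}$.

For linked weights, let $G(w,\tilde w)$ be the composite of the $|k|$ steps leading from $w$ to $\tilde w$. The intermediate parameters lie between those of $w$ and $\tilde w$, so they exceed $-1$. This operator has order $|k|$, and $G(w,w)=1$. For weights that are not linked, put $G(w,\tilde w)=0$.

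### Matrix weights

An $N\times N$ matrix of operators $V=(V_{ij})$ acts on matrix polynomials from the right:
$$
(P\cdot V)_{ij}=\sum_l V_{lj}(P_{il}).
$$
Products of matrix operators are defined by $P\cdot VU=(P\cdot V)\cdot U$. We call $V$ *degree-preserving* if $\deg(P\cdot V)=\deg P$ for all $P$.

Let $W,\widetilde W$ be weight matrices with monic orthogonal polynomials $P_n,\widetilde P_n$. The algebra $\mathcal D(W)$ consists of all $V$ such that $P_n\cdot V=M_nP_n$ for all $n$, with constant matrices $M_n$.

As in [BP], $\widetilde W$ is a *Darboux transformation* of $W$ if there are degree-preserving $V,U$ and constant matrices $M_n$ such that $VU\in\mathcal D(W)$ and
$$
P_n\cdot V=M_n\widetilde P_n\qquad(n\ge 0). \tag{2}
$$

**Theorem** (Bono Parisi–Pacharoni).

**(a)** *For any two classical weights,*
$$\mathcal D(w,\tilde w)=\mathbb C[\tilde\delta]\,G(w,\tilde w).$$

*Now let $W=w_1\oplus\dots\oplus w_N$ and $\widetilde W=\tilde w_1\oplus\dots\oplus\tilde w_N$ be direct sums of classical weights of one type.*

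**(b)** *The algebra $\mathcal D(W)$ consists exactly of the matrices $V$ with $V_{ij}\in\mathbb C[\delta_{w_j}]\,G(w_i,w_j)$ for all $i,j$.*

**(c)** *The weight $\widetilde W$ is a Darboux transformation of $W$ if and only if there is a permutation $\pi$ such that $w_i$ and $\tilde w_{\pi(i)}$ are linked for every $i$. In particular, for $N=1$,*
$$
\tilde w\text{ is a Darboux transformation of }w\iff w,\tilde w\text{ are linked}\iff\mathcal D(w,\tilde w)\neq0 .
$$

This comprises Theorems 5.1, 5.4, 6.3, 6.6, 6.7 and 6.12 of [BP] (arXiv numbering), together with the Hermite classification given there. In [BP] scalar operators also act from the right, so (a) is written $\mathcal D(w,\tilde w)=\mathcal T_{w,\tilde w}\cdot\mathcal D(\tilde w)$. Their generator $\mathcal T_{w,\tilde w}$ is our $G(w,\tilde w)$.

## 2. Previous work and what is new

The only earlier proof of the full theorem that I know is the one in [BP]. It rests on three outside results:

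* Miranian's theorem that $\mathcal D(w)=\mathbb C[\delta]$ for a classical weight [M];
* the theorem of Grünbaum and Tirao that $\mathcal D(W)$ is closed under adjoints [GT];
* the identification of this adjoint with the formal adjoint, due to Casper and Yakimov [CY].

That proof passes to the $2\times2$ weight $w\oplus\tilde w$. An induction through its symmetry equations excludes the pairs for which $w/\tilde w$ is not rational. The remaining unlinked Jacobi pairs need a separate argument, which first moves the parameters by Darboux transformations and then compares coefficients in two factorizations of polynomials in Jacobi operators. The generators are found afterwards, using Miranian's theorem again. The later paper [BPZ] studies such modules for general matrix weights, also through adjoints.

**What is new here is the proof.** Its main point is Lemma 2: the relation $\tilde\delta T=T\delta$ holds automatically for $T\in\mathcal D(w,\tilde w)$, and this can be seen directly, before any classification. Formula (4) then gives both the restrictions on the parameters and the generators. The proof uses no adjoints, boundary conditions or symmetry equations, and none of the three results above. Miranian's theorem is recovered as the case $w=\tilde w$ of (a).

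The other ingredients are known. The steps $A,B$ are classical contiguity operators, and both they and the final induction on the order appear in [BP]. The entrywise description of $\mathcal D(W)$ is in [TZ]. Finding the leading coefficient of an operator from a commutation relation is a standard device for commuting operators [BC] and for shift operators [O]; see [HS, §3] for an Askey–Wilson version. For shift operators, however, the agreement of the two spectra is built into the definition. Here it has to be proved, and Lemma 2 does so.

## 3. Proof of (a)

**Lemma 1.** *If $w,\tilde w$ are linked, then $G(w,\tilde w)$ preserves degrees and belongs to $\mathcal D(w,\tilde w)$.*

*Proof.* It suffices to treat one step. A step multiplies the leading term of a polynomial of degree $n$ by $-1$, $n+\alpha+1$ or $n+\beta+1$. None of these is zero, so steps preserve degrees. Multiplying out gives
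$$
\begin{aligned}
BA&=\delta_u-(\alpha+1), & AB&=\delta_v-(\alpha+1) &&\text{(Laguerre)},\\
BA&=(\alpha+1)(\beta+1)-\delta_u, & AB&=(\alpha+1)(\beta+1)-\delta_v &&\text{(Jacobi)}.
\end{aligned}
$$
Hence $A\delta_u=\delta_vA$ and $B\delta_v=\delta_uB$. The operators $\delta_u$ and $\delta_v$ have the same simple eigenvalues $\lambda(n)$ on $\mathbb C[x]$. Therefore $A\in\mathcal D(u,v)$ and $B\in\mathcal D(v,u)$. ∎

In the next two lemmas, $T$ is a nonzero element of $\mathcal D(w,\tilde w)$ of order $m$.

**Lemma 2.** *The weights $w,\tilde w$ have the same type, $\tilde\lambda=\lambda$, and $\tilde\delta T=T\delta$.*

*Proof.* By (1),
$$
\tilde\delta T\,p_n=\tilde\lambda(n)\,Tp_n,\qquad T\delta\, p_n=\lambda(n)\,Tp_n. \tag{3}
$$
Since the $p_n$ form a basis of $\mathbb C[x]$, the equality $\tilde\lambda=\lambda$ implies $\tilde\delta T=T\delta$.

*Both weights are Jacobi.* Differentiate $\delta p_n=\lambda(n)p_n$ exactly $j$ times and put $x=1$. As $\sigma(1)=0$, we obtain the usual hypergeometric recursion
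$$
2(j+\alpha+1)\,p_n^{(j+1)}(1)=\bigl(\lambda(j)-\lambda(n)\bigr)\,p_n^{(j)}(1).
$$
Thus $p_n(1)\ne0$, since otherwise all derivatives of $p_n$ would vanish at $1$. Likewise $\tilde p_n(1)\neq0$. The recursion also shows that, for fixed $j$, the ratio $p_n^{(j)}(1)/p_n(1)$ is a polynomial in $\lambda(n)$. So for every operator $S$ there is a polynomial $F_S$ such that
$$
(Sp_n)(1)=F_S(\lambda(n))\,p_n(1)\qquad(n\ge0).
$$
We have $F_T\neq0$, because some $Tp_n$ is a nonzero multiple of $\tilde p_n$.

Take $S=\tilde\delta T-T\delta$. Then (3) gives
$$
F_S(\lambda(n))=(\alpha+\beta-\tilde\alpha-\tilde\beta)\;n\,F_T(\lambda(n)).
$$
This holds for all $n\ge 0$, so it is an identity of polynomials in $n$. Since $\lambda$ is quadratic, the left side is zero or has even degree, while $nF_T(\lambda(n))$ has odd degree. Hence $\alpha+\beta=\tilde\alpha+\tilde\beta$, that is, $\tilde\lambda=\lambda$.

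*Neither weight is Jacobi.* Here $\tilde\lambda(n)=\lambda(n)=-n$, so $\tilde\delta T=T\delta$. The coefficients of $\partial^{m+2}$ give $\tilde\sigma=\sigma$, so the types agree.

*Exactly one weight is Jacobi.* Then $\tilde\lambda=Q(\lambda)$ or $\lambda=Q(\tilde\lambda)$ for a quadratic polynomial $Q$. By (3), $\tilde\delta T=TQ(\delta)$ or $T\delta=Q(\tilde\delta)T$. This is impossible, since the two sides have orders $m+2$ and $m+4$. ∎

**Lemma 3.** *On the interval of orthogonality, the leading coefficient of $T$ is*
$$
f=c\,\sqrt{\sigma^m\,w/\tilde w} \tag{4}
$$
*for a constant $c\neq0$. Moreover, $w$ and $\tilde w$ are linked, and their shift $k$ satisfies $m-|k|\in\{0,2,4,\dots\}$.*

*Proof.* Write $T=f\partial^m+g\partial^{m-1}+\cdots$, with $g=0$ if $m=0$. By Lemma 2, $\tilde\sigma=\sigma$ and $\tilde\delta T=T\delta$. The coefficients of $\partial^{m+1}$ give
$$
2\sigma f'+\tilde\tau f+\sigma g=m\sigma'f+\tau f+\sigma g .
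$$
By the first equation in (1), this is
$$
2f'=\Bigl(m\frac{\sigma'}{\sigma}+\frac{w'}{w}-\frac{\tilde w'}{\tilde w}\Bigr)f,
$$
which proves (4). We now use the fact that $f$ is a polynomial.

*Jacobi.* Put $k=\tilde\alpha-\alpha$. By Lemma 2, also $k=\beta-\tilde\beta$. Then
$$f=c\,(1-x)^{(m-k)/2}(1+x)^{(m+k)/2}.$$
So $(m-k)/2$ and $(m+k)/2$ are nonnegative integers. Thus $k\in\mathbb Z$ and $m-|k|\in\{0,2,4,\dots\}$.

*Laguerre.* Put $k=\tilde\alpha-\alpha$. Then $f=c\,x^{(m-k)/2}$. The operator $T=\sum_j f_j\partial^j$ does not raise degrees, so induction on $j$ in
$$j!\,f_j=Tx^j-\sum_{i<j}f_i\,\partial^i x^j$$
gives $\deg f_j\le j$. Hence $(m-k)/2=\deg f$ and $(m+k)/2=m-\deg f$ are again nonnegative integers.

*Hermite.* Here $f$ is a nonzero multiple of $e^{(b-\tilde b)x}$. So $\tilde w=w$, $k=0$, and $f$ is constant. The symmetry of $w$ gives $p_n(2b-x)=(-1)^np_n(x)$. Since $T$ is diagonal in the basis $p_n$, it commutes with the reflection $x\mapsto 2b-x$. Conjugation by this reflection turns $f\partial^m$ into $(-1)^mf\partial^m$, so $m$ is even. ∎

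**Proof of (a).** If the weights are not linked, then $\mathcal D(w,\tilde w)=0$ by Lemma 3.

Suppose they are linked with shift $k$, and put $G=G(w,\tilde w)$. Lemma 1 and (1) give $\mathbb C[\tilde\delta]G\subseteq\mathcal D(w,\tilde w)$.

Conversely, let $0\neq T\in\mathcal D(w,\tilde w)$. By Lemma 3, its order is $|k|+2r$ for an integer $r\geq0$. The operator $\tilde\delta^{\,r}G\in\mathcal D(w,\tilde w)$ has the same order, so by (4) the two leading coefficients differ by a constant factor. For a suitable $a\in\mathbb C$, the operator $T-a\,\tilde\delta^{\,r}G\in\mathcal D(w,\tilde w)$ is therefore zero or of smaller order. Induction on the order gives $T\in\mathbb C[\tilde\delta]G$. ∎

## 4. Proof of (b) and (c)

Let $p_{i,n}$ and $\tilde p_{j,n}$ be the monic orthogonal polynomials of $w_i$ and $\tilde w_j$. Then $P_n=\operatorname{diag}(p_{i,n})$ and $\widetilde P_n=\operatorname{diag}(\tilde p_{j,n})$. The $(i,j)$ entry of (2) is
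$$
V_{ij}\,p_{i,n}=(M_n)_{ij}\,\tilde p_{j,n}. \tag{5}
$$
Thus $V$ satisfies (2) for some matrices $M_n$ if and only if $V_{ij}\in\mathcal D(w_i,\tilde w_j)$ for all $i,j$. Taking $\widetilde W=W$ and applying (a) proves (b).

For (c), suppose first that $V$ is degree-preserving and satisfies (2). For every constant matrix $C\ne0$, the polynomial $(CP_1)\cdot V=CM_1\widetilde P_1$ has degree $1$, so $CM_1\neq0$. Hence $\det M_1\ne0$. A nonzero term in the expansion of this determinant gives a permutation $\pi$ with $(M_1)_{i,\pi(i)}\ne0$ for all $i$. By (5), $V_{i,\pi(i)}$ is a nonzero element of $\mathcal D(w_i,\tilde w_{\pi(i)})$. By (a), $w_i$ and $\tilde w_{\pi(i)}$ are linked.

Conversely, given such a permutation $\pi$, put
$$
V_{i,\pi(i)}=G(w_i,\tilde w_{\pi(i)}),\qquad U_{\pi(i),i}=G(\tilde w_{\pi(i)},w_i),
$$
and let all other entries be zero. By Lemma 1, each of $V$ and $U$ permutes the columns of a matrix polynomial and applies a degree-preserving scalar operator to each entry. So both are degree-preserving. By Lemma 1 and (5), there are constant matrices $M_n,M_n'$ with
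$$P_n\cdot V=M_n\widetilde P_n,\qquad \widetilde P_n\cdot U=M_n'P_n.$$
Then $P_n\cdot VU=M_nM_n'P_n$, so $VU\in\mathcal D(W)$. Thus $\widetilde W$ is a Darboux transformation of $W$. ∎

## References

[BP] I. Bono Parisi and I. Pacharoni, *Darboux transformations and the algebra $\mathcal D(W)$*, Linear Algebra Appl. 709 (2025); arXiv:2311.16325.

[BPZ] I. Bono Parisi, I. Pacharoni and I. Zurrián, *On a new equivalence relation for matrix-valued orthogonal polynomials*, arXiv:2407.20994.

[BC] J. L. Burchnall and T. W. Chaundy, *Commutative ordinary differential operators*, Proc. London Math. Soc. (2) 21 (1923), 420–440.

[CY] W. R. Casper and M. Yakimov, *The matrix Bochner problem*, Amer. J. Math. 144 (2022); arXiv:1803.04405.

[GT] F. A. Grünbaum and J. Tirao, *The algebra of differential operators associated to a weight matrix*, Integral Equations Operator Theory 58 (2007), 449–475.

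[HS] M. van Horssen and P. Schlösser, *Non-symmetric Askey–Wilson shift operators*, arXiv:2412.03169.

[M] L. Miranian, *On classical orthogonal polynomials and differential operators*, J. Phys. A 38 (2005), 6379–6383.

[O] E. M. Opdam, *Root systems and hypergeometric functions III*, Compositio Math. 67 (1988), 21–49.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

[TZ] J. Tirao and I. Zurrián, *Reducibility of matrix weights*, Ramanujan J. 45 (2018); arXiv:1501.04059.
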